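\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\tate}[1]{\langle #1\rangle}
\newcommand{\tube}[2]{{]#1[}_{#2}}
\newcommand{\ekd}{\mathcal{E}_K^\dagger}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Onil}{\mathcal{O}^{\circ\circ}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sE}{\mathscr{E}}
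\newcommand{\sF}{\mathscr{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Tub}{\mathrm{Tub}}
\newcommand{\Isoc}{\mathrm{Isoc}^\dagger}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\title{Rigid cohomology over Laurent series fields:\\ independence of the frame via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lazda and P\'al constructed a version of rigid cohomology for varieties over $k\lser{t}$, with values in the bounded Robba ring $\ekd$. We give a short proof of their main theorem, that this theory and its coefficients are well defined and functorial. We regard tubes as germs of adic spaces and compute their functors of points. The fibration theorem then follows from the valuative criterion of properness and Hensel's lemma, and the Poincar\'e lemma from integration in one variable. Varieties which admit no smooth and proper frame are treated by the same argument.
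\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The rigid cohomology of a variety in characteristic $p$ is the de Rham cohomology of an auxiliary $p$-adic space, and the first task of the theory is to show that the choice of this space does not matter. Berthelot \cite{Ber} did so by means of his strong fibration theorem and an overconvergent Poincar\'e lemma. Lazda and P\'al \cite{LP} adapted his method to obtain a finer theory over Laurent series fields. The purpose of this paper is to give a simpler proof of their result.

Let $k$ be a field of characteristic $p>0$, and $\mathcal{V}$ a complete discrete valuation ring with residue field $k$, uniformiser $\pi$ and fraction field $K$ of characteristic $0$, normed by $|p|=p^{-1}$. Give $R=\mathcal{V}\pow{t}$ the $\pi$-adic topology and put $S_K=R[1/\pi]$. The bounded Robba ring is the field
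$$\ekd=\Big\{\sum_{i\in\mathbb{Z}}a_it^i \;\Big|\; a_i\in K,\ \sup_i|a_i|<\infty,\ \lim_{i\to-\infty}|a_i|\eta^i=0\text{ for some }0<\eta<1\Big\}.$$
Varieties are separated and of finite type. Formal schemes are separated, $\pi$-adic and topologically of finite type over $R$, and we write $P$ for the reduction modulo $\pi$ of a formal scheme $\fP$. A \emph{frame} $(X,Y,\fP)$ consists of a $k\lser{t}$-variety $X$, an open immersion $X\to Y$ and a closed immersion $Y\to P$, both over $k\pow{t}$. It is \emph{proper} if $Y$ is proper over $k\pow{t}$, and \emph{smooth} if $\fP$ is smooth over $R$ around $X$. The cohomology which \cite{LP} attaches to a smooth and proper frame is
\begin{equation}\label{framecoh}
H^i\big(\tube{Y}{\fP},\,\sE_\fP\otimes\Omega^*_{\tube{Y}{\fP}/S_K}\big),
\end{equation}
where $\sE_\fP$ is the realisation of an overconvergent isocrystal $\sE$, for example $j_X^\dagger\cO_{\tube{Y}{\fP}}$. We recall these notions below. Here is the main theorem of \cite{LP}, with its meaning spelt out.

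\begin{thrm}[\ref{indep}, \ref{funct}, \ref{mic}, \ref{frob}]
Let $X$ be a variety over $k\lser{t}$.
\begin{enumerate}
\item For every $\sE\in\Isoc(X/\ekd)$, in particular for the constant isocrystal, there are $\ekd$-vector spaces $H^i_\rig(X/\ekd,\sE)$, functorial in the pair $(X,\sE)$.
\item They are canonically isomorphic to \eqref{framecoh} for every smooth and proper frame $(X,Y,\fP)$. A morphism of such frames induces on \eqref{framecoh} the map attached to the underlying morphism of varieties.
\item The categories $\Isoc(X/\ekd)$ and $F\text{-}\Isoc(X/\ekd)$ are functorial in $X$. The first is equivalent to the category of modules with overconvergent integrable connection on any smooth and proper frame of $X$. The cohomology of an object of the second carries a functorial Frobenius-linear endomorphism.
\end{enumerate}
\end{thrm}

The proof in \cite{LP} follows \cite{Ber} and Le Stum's book \cite{LSbook}. It constructs cofinal systems of neighbourhoods of tubes, and studies proper, finite and \'etale morphisms of adic spaces in order to extend the isomorphism of Berthelot's weak fibration theorem to such neighbourhoods. Changing the compactification $Y$ then requires Chow's lemma, a lifting of projective morphisms, and a \v{C}ech resolution to localise on $X$. The Poincar\'e lemma uses a derived limit over radii and an induction with Gauss--Manin filtrations. Varieties without a smooth and proper frame are postponed to \cite{LP3}.

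We need none of these steps, because we do not try to compare two frames through an \'etale map. Instead we take a tube $T$ whose points reduce to $X$, and describe all the ways of lifting this reduction to a map $T\to\tube{X}{\fP}$. A point of an adic space carries a valuation ring, so near any point of $T$ the properness of $Y$ supplies an affine chart of $\fP$ and an approximate solution of its equations. By Hensel's lemma, the exact solutions close to it form an open polydisc. This is the fibration theorem. The polydisc can be contracted along the overconvergent closed disc, on which one can integrate, and this gives the Poincar\'e lemma in all dimensions and with coefficients. The rest is sheaf theory. Apart from the definitions and first properties of adic spaces, the analytic input is Tate acyclicity and the continuity of cohomology on spectral spaces.

The closest earlier work is that of Le Stum. His overconvergent site \cite{LSsite,LS2} builds functoriality into the definition by allowing all analytic maps which are pointwise compatible with reduction, and our site is a small variant of his. The statements of our fibration theorem and Poincar\'e lemma are likewise versions of \cite[Theorem 5.21]{LS1} and \cite[Lemma 6.14]{LS2}, which are proved in much greater generality at the end of a long development. His earlier proof of the fibration theorem \cite[\S1]{LSsite} uses Chow's lemma and Berkovich's theory of \'etale morphisms. Our contribution is the direct proofs in Sections \ref{secfib} and \ref{secpoin}.

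Several other ideas are borrowed. Germs of adic spaces, and the way we compute stalks of direct images, are as in Abe--Lazda \cite{AL}. Evaluating $X$ on the residue rings of analytic test objects is also the starting point of Qin's arithmetic de Rham stack \cite{Qin}, which gives a frame-free approach to rigid cohomology by means of analytic stacks. The substitution in our proof of Hensel's lemma is classical \cite[III, \S4.5]{Bou}, and homotopies along the overconvergent disc go back to Monsky and Washnitzer \cite{MW}. From \cite{LP} we take only definitions.

\section{Tubes as germs of adic spaces}\label{secgerm}

In this section we set up the category in which we work. A \emph{rigid space} is an adic space locally of finite type over $S=\Spa(S_K,R)$. Morphisms, products and differentials are taken over $S$. We use the basic language of \cite[Chapter 1]{Hub96}, including the generic fibre $\fP_K$ and the specialisation map $\spe:\fP_K\to P$, and the following two standard results.

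\begin{itemize}
\item[(A)] An affinoid rigid space $V=\Spa(B,B^+)$ is spectral, $B$ is a Noetherian Banach $K$-algebra, and $\cO_V$ is coherent. A finite $B$-module $M$ has a canonical Banach topology, and the associated sheaf has global sections $M$ and no higher cohomology \cite[\S2]{Hub94}.
\item[(B)] Let $(Z_\alpha)$ be a family of subspaces of a topological space, cofiltered under inclusion, such that each $Z_\alpha$ is spectral and the inclusions between them are quasi-compact. Then $\colim_\alpha H^i(Z_\alpha,C)=H^i(\bigcap_\alpha Z_\alpha,C)$ for any abelian sheaf $C$, and hence for any bounded complex \cite[Chapter 0, Proposition 3.1.19]{FK}.
\end{itemize}

A point $x$ of a rigid space has a valuation $v_x$ and a unique generisation $[x]$ of rank one. For $f\in\cO_x$ put $|f|_x=v_{[x]}(f)\in\mathbb{R}_{\geq0}$, normalised to extend the norm of $K$. This seminorm is compatible with pullback, it is non-zero exactly on the units, and $v_x(f)\leq v_x(g)$ implies $|f|_x\leq|g|_x$. It follows that
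\begin{equation}\label{open}
|f|_x<1\iff v_x(f^n)\leq v_x(\pi)\text{ for some }n\geq1.
\end{equation}
So if $|f|_x<1$, the same holds on an affinoid neighbourhood of $x$, on which $f$ is topologically nilpotent. Define the field
$$\kappa(x)=\{f\in\cO_x\mid |f|_x\leq1\}\,/\,\{f\in\cO_x\mid|f|_x<1\}.$$
The image $\kappa(x)^+$ of $\cO_x^+$ is a valuation ring of $\kappa(x)$, and a $k\pow{t}$-algebra.

\begin{defn}
A \emph{germ} is a locally closed subset $T$ of a rigid space $V$ which is stable under generisation. We write $\cO_T$, $\cO_T^+$ and $\Omega_T^*$ for the restrictions to $T$ of $\cO_V$, $\cO_V^+$ and $\Omega^*_{V/S}$, and $\Onil_T\subset\cO_T^+$ for the ideal of sections with $|f|_x<1$ at every point. A \emph{morphism} of germs is a morphism of ringed spaces which is locally induced by morphisms between open subsets of the ambient rigid spaces.
\end{defn}

A map to an affinoid is determined by finitely many functions, so two local extensions of a morphism agree near the point in question. Hence $\Omega_T^*$ is functorial, and the product $T\times T'$ exists: it is the set of points of $V\times V'$ lying over both $T$ and $T'$. Similarly, if $\fP=\Spf(R\tate{z_1,\ldots,z_n}/\fa)$, then
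\begin{equation}\label{points}
\mathrm{Hom}(T,\fP_K)=\{b\in\cO^+(T)^n\mid f(b)=0\text{ for all }f\in\fa\},
\end{equation}
since finitely many equations which hold in a stalk hold in a neighbourhood. By \eqref{open} the conditions $|z_i|_x<1$ define an open subspace $\D^l$ of the closed unit polydisc of dimension $l$. This is the open unit polydisc, and $\mathrm{Hom}(T,\D^l)=\Onil(T)^l$.

Now let $\fP$ be any formal scheme, $b:T\to\fP_K$ a morphism and $x\in T$. Reducing the coordinates of $b$ in an affine chart gives a point
$$\bar b(x)\in P(\kappa(x)^+)\subset P(\kappa(x)),$$
where the inclusion holds because $P$ is separated. It sends the closed point of $\Spec\kappa(x)^+$ to $\spe(b(x))$ and the generic point to $\spe([b(x)])$. When $b$ is the identity of $\fP_K$ we write it as $\bar x$. The \emph{tube} of a subscheme $Z\subset P$ is
$$\tube{Z}{\fP}=\{x\in\fP_K\mid\bar x\in Z(\kappa(x))\}=\{x\in\fP_K\mid\spe([x])\in Z\}.$$

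\begin{lem}\label{tubes}
Let $Z\subset P$ be a subscheme.
\begin{enumerate}
\item If $Z'$ is closed in $Z$, then $\tube{Z'}{\fP}$ is open in $\tube{Z}{\fP}$. In particular every tube is a germ.
\item If $Z=\bigcup_jZ_j$ is an open cover, then every point of $\tube{Z}{\fP}$ has an open neighbourhood in $\tube{Z}{\fP}$ contained in some $\tube{Z_j}{\fP}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\fP$ is affine. If the reductions of $h_1,\ldots,h_m$ cut out $Z'$ in $Z$, then $\tube{Z'}{\fP}$ is defined in $\tube{Z}{\fP}$ by the open conditions $|h_i|_x<1$. Thus every tube is a difference of two open subsets of $\fP_K$, and it is stable under generisation by definition.

For the second claim, refine the cover so that $Z_j=Z\cap D(h_j)$ for finitely many functions $h_j$ on $\fP$. Then $\max_i|h_i|_x=1$ on $\tube{Z}{\fP}$, so the open subsets
$$\{x\in\tube{Z}{\fP}\mid v_x(h_i)\leq v_x(h_j)\neq0\text{ for all }i\}$$
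cover $\tube{Z}{\fP}$. On the $j$th of them $|h_j|_x=1$.
\end{proof}

Let us compare this with the conventions of \cite{LP}. There, for a frame $(X,Y,\fP)$, the tube of $Y$ is the interior of $\spe^{-1}(Y)$, and the tube of $X$ is the closure in it of the preimage of $X$. These agree with ours, because the closure of a retrocompact open subset $O$ of a rigid space is its set of specialisations \cite[Tag 0903]{Stacks}, namely $\{x\mid[x]\in O\}$. If $j:\tube{X}{\fP}\to\tube{Y}{\fP}$ is the closed inclusion, then $j_X^\dagger$ is defined as $j_*j^{-1}$. So coherent $j_X^\dagger\cO$-modules are the same as coherent (equivalently, finitely presented) modules on the germ $\tube{X}{\fP}$, and \eqref{framecoh} is the de Rham cohomology of this germ with coefficients in $\sE_\fP$.

Finally, the tube of $\Spec k\lser{t}$ in $\Spf R$ is the subset $\{|t|_x=1\}$ of $S$. It is the intersection of the affinoids $\{v_x(\pi)\leq v_x(t^m)\}$, and the functions on the $m$th of these are the series $\sum a_it^i$ with bounded coefficients such that $|a_i||\pi|^{i/m}\to0$ as $i\to-\infty$. By (B), the ring of functions on this tube is $\ekd$. Every $\tube{X}{\fP}$ maps to it, so de Rham complexes on $\tube{X}{\fP}$, and pullback maps between them, are $\ekd$-linear.

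\section{The fibration theorem}\label{secfib}

In this section we show that the tube of a smooth and proper frame is a bundle of open polydiscs over any other tube. Fix a $k\lser{t}$-variety $X$. An \emph{$X$-frame} is a frame $(U,W,\fQ)$ with a $k\lser{t}$-morphism $U\to X$.

\begin{defn}
An \emph{$X$-tube} is an $X$-frame together with an open subset $T\subset\tube{U}{\fQ}$. For $x\in T$ we let $\xi(x)\in X(\kappa(x))$ be the image of $\bar x$. A morphism of $X$-tubes is a morphism of germs $g:T'\to T$ such that $\xi(g(x))=\xi(x)$ in $X(\kappa(x))$ for all $x\in T'$. With open covers, these form an essentially small site $\Tub(X)$.
\end{defn}

Morphisms of $X$-frames induce morphisms of $X$-tubes. The category $\Tub(X)$ has binary products: $T\times_XT'$ is the locus in $T\times T'$ where the two induced points of $X$ agree, which is an open subset of $\tube{U\times_XU'}{\fQ\times\fQ'}$.

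In the next lemma the inverse of the Jacobian determinant has norm one everywhere, but need not lie in $\cO^+$. This is the reason for the substitution in the proof.

\begin{lem}[Hensel's Lemma]\label{hensel}
Let $f=(f_1,\ldots,f_c)\in R\tate{z_1,\ldots,z_n}^c$ with $c\leq n$, and let $J=(\partial f_i/\partial z_j)_{i,j\leq c}$. Let $T$ be a germ, and suppose that $a\in\cO^+(T)^n$ satisfies $f(a)\in\Onil(T)^c$ and $|\det J(a)|_x=1$ for all $x\in T$. Then there is a unique $y\in\Onil(T)^c$ such that $f(a+(y,0))=0$.
\end{lem}

\begin{proof}
Put $e=\det J(a)$. Multiplication by $e$ is bijective on $\Onil_T$, so we may write $f(a)=e^2\varepsilon$ and look for $y=ew$, with $\varepsilon,w\in\Onil(T)^c$. Taylor expansion gives
$$f(a+(ew,0))=e^2\varepsilon+eJ(a)w+e^2G(a,w),$$
where the entries of $G(z,w)$ lie in $(w_1,\ldots,w_c)^2R\tate{z,w}$. Let $J'$ be the adjugate of $J(a)$. On multiplying by the invertible matrix $e^{-2}J'$, our equation becomes
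$$w=\Psi(w):=-J'\big(\varepsilon+G(a,w)\big).$$

It suffices to prove existence and uniqueness in the stalk at each $x\in T$. On a small affinoid neighbourhood $\Spa(B,B^+)$ of $x$ in the ambient space, the entries of $a$ lie in $B^+$ and those of $\varepsilon$ are topologically nilpotent. Choose a ring of definition $B_0\subset B^+$ containing these elements and the image of $R$. The ideal $\fn=(\pi,\varepsilon_1,\ldots,\varepsilon_c)$ defines the topology of $B_0$, which is therefore $\fn$-adically complete. The map $\Psi$ preserves $\fn^{\oplus c}$, and on this set $w\equiv w'\bmod\fn^m$ implies $\Psi(w)\equiv\Psi(w')\bmod\fn^{m+1}$. So $\Psi$ has exactly one fixed point in $\fn^{\oplus c}$, which proves existence. Given two solutions in the stalk, shrink the neighbourhood until they are defined and topologically nilpotent on it and solve the equation there. Adjoining their entries to $B_0$ and to $\fn$, the same argument shows that they are equal.
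\end{proof}

\begin{theo}[Fibration Theorem]\label{fib}
Let $(X,Y,\fP)$ be a smooth and proper frame, and $\cP=\tube{X}{\fP}$. Then every point $x$ of an $X$-tube $T$ has an open neighbourhood $N$ such that, for some $l$,
$$N\times_X\cP\cong N\times\D^l$$
as germs over $N$.
\end{theo}

\begin{proof}
We first lift $\xi$ approximately. Since $Y$ is proper over $k\pow{t}$, the point $\xi(x)$ lies in $Y(\kappa(x)^+)$. As $\kappa(x)^+$ is local, it then lies in $P_0(\kappa(x)^+)$ for some affine open
$$\fP_0=\Spf(R\tate{z_1,\ldots,z_n}/\fa)\subset\fP.$$
Lift its coordinates to $a\in\cO^+(N)^n$, for some open neighbourhood $N$ of $x$ in $T$.

Let $(U,W,\fQ)$ be the frame of $T$. The inclusion of $N$ and the tuple $a$ define a map from $N$ to the tube of $U\times\A^n$ in $\fQ\times\widehat{\A}^n_R$. The graph $U\times_PP_0$ is closed in $U\times P_0$ because $P$ is separated, and hence is closed in $U\times\A^n$. Its tube contains the image of $x$. By Lemma \ref{tubes}(1) we may shrink $N$ so that it contains the image of $N$, which means that
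$$\bar a(x')=\xi(x')\in(X\cap P_0)(\kappa(x'))\quad\text{for all }x'\in N.$$

Let $N'$ be any germ over $N$, and write $a$ also for its pullback to $N'$. An $N$-morphism $N'\to N\times_X\cP$ is now the same as a morphism $b:N'\to\fP_K$ with $\bar b(x')=\bar a(x')$ in $P(\kappa(x'))$ for all $x'\in N'$. This equality then holds in $P(\kappa(x')^+)$, so $\spe(b(x'))\in P_0$, and $b$ factors through $\fP_{0,K}$. By \eqref{points},
\begin{equation}\label{lifts}
\mathrm{Hom}_N(N',N\times_X\cP)=\{b\in a+\Onil(N')^n\mid f(b)=0\text{ for all }f\in\fa\}.
\end{equation}

Next we choose equations. Let $\fp\in X\cap P_0$, viewed as a prime of $R\tate{z}$. By the Jacobian criterion for $P_0$ over $k\pow{t}$ \cite[\S2.2]{BLR}, there are $f_1,\ldots,f_c\in\fa$ whose reductions generate the ideal of $P_0$ at $\fp$, and whose Jacobian matrix has a $c\times c$ minor $\delta\notin\fp$. Since $\fP_0$ is flat over $R$ at $\fp$, the ring $(R\tate{z}/\fa)_\fp$ has no $\pi$-torsion, and so $\fa_\fp=(f_1,\ldots,f_c)+\pi\fa_\fp$. By Nakayama's lemma there is $g\notin\fp$ with $g\fa\subset(f_1,\ldots,f_c)$.

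As $\fp$ varies, the open sets $D(g\delta)$ cover $X\cap P_0$. The tuple $a$ maps $N$ into the tube of $X\cap P_0$ in $\widehat{\A}^n_R$, so by Lemma \ref{tubes}(2) we may shrink $N$ and fix one such choice for which
$$|g(a)|_{x'}=|\delta(a)|_{x'}=1\quad\text{for all }x'\in N.$$
Renumber the variables so that $\delta$ is the minor belonging to $z_1,\ldots,z_c$.

If $b\in a+\Onil(N')^n$, then $h(b)\equiv h(a)\bmod\Onil(N')$ for every $h\in R\tate{z}$. Thus $f_i(b)\in\Onil(N')$, while $g(b)$ and $\delta(b)$ have norm one everywhere. In particular $g(b)$ is a unit, so the equations in \eqref{lifts} are equivalent to $f_1(b)=\cdots=f_c(b)=0$. By Lemma \ref{hensel}, applied to $a+(0,y')$, each $y'\in\Onil(N')^{n-c}$ can be completed in exactly one way to a solution $b=a+(y,y')$. Therefore $b\mapsto(b_i-a_i)_{i>c}$ is a bijection from \eqref{lifts} to
$$\Onil(N')^{n-c}=\mathrm{Hom}_N(N',N\times\D^{n-c}).$$
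It is natural in $N'$, and Yoneda's lemma finishes the proof.
\end{proof}

\section{The Poincar\'e lemma}\label{secpoin}

In this section we show that open polydiscs do not contribute to de Rham cohomology. A \emph{$\nabla$-module} on a germ $T$ will mean a coherent $\cO_T$-module $E$ with an integrable connection $\nabla:E\to\Omega^1_T\otimes E$, and we put $H^i_\dR(T,E)=H^i(T,\Omega_T^*\otimes E)$.

For $n\geq1$ let $\B_n=\{v_x(\pi s^n)\leq1\}$ be the closed disc over $S$ with coordinate $s$ and radius $r_n=|\pi|^{-1/n}$. Our interval is
$$\I=\bigcap_n\B_n=\{x\in\B_1\mid|s|_x\leq1\}.$$
It is closed in $\B_1$, by \eqref{open} applied to $s^{-1}$, and is therefore a germ.

\begin{lem}\label{interval}
Let $E,E'$ be $\nabla$-modules on a germ $T$, and $\lambda:T\times\I\to T$ the projection. Then $\lambda^*:H^i_\dR(T,E)\to H^i_\dR(T\times\I,\lambda^*E)$ is an isomorphism, and every horizontal map $\lambda^*E'\to\lambda^*E$ is the pullback of a map $E'\to E$.
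\end{lem}

\begin{proof}
We show that $\Omega_T^*\otimes E\to\mathbf{R}\lambda_*(\Omega^*_{T\times\I}\otimes\lambda^*E)$ is a quasi-isomorphism on the stalk at each $x\in T$. Near $x$, the pair $(E,\nabla)$ is given by finitely many functions and forms, subject to finitely many identities. So after shrinking the ambient space $V$ around $x$, we may assume that $V$ is affinoid, that $T$ is closed in $V$, and that $E$ comes from a finite $\cO(V)$-module with integrable connection.

Let $V_0$ run through the affinoid neighbourhoods of $x$ in $V$. Their intersection is the set of generisations of $x$, which lies in $T$. Hence the two families of spectral spaces $(T\cap V_0)\times\I$ and $V_0\times\B_n$ have the same intersection. Applying (B) to both, we find
$$\big(\mathbf{R}^i\lambda_*(\Omega^*_{T\times\I}\otimes\lambda^*E)\big)_x=\colim_{V_0}\colim_nH^i_\dR(V_0\times\B_n,\lambda^*E).$$
By (A) the groups on the right are computed by global sections. Fix $V_0$ and put $M^*=\Gamma(V_0,\Omega^*_V\otimes E)$. Then $\colim_n\Gamma(V_0\times\B_n,\Omega^j\otimes\lambda^*E)$ consists of the series
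$$\omega=\sum_{m\geq0}s^m(\alpha_m+ds\wedge\beta_m),\qquad\alpha_m\in M^j,\ \beta_m\in M^{j-1},$$
such that $\|\alpha_m\|r^m$ and $\|\beta_m\|r^m$ tend to $0$ for some $r>1$. Since $|m+1|^{-1}\leq m+1$, the series
$$\Theta\omega=\sum_{m\geq0}\frac{s^{m+1}}{m+1}\,\beta_m$$
satisfies the same condition for any smaller $r>1$. The connection is continuous, and a termwise calculation gives $\nabla\Theta\omega+\Theta\nabla\omega=\omega-\alpha_0$. So the inclusion of $M^*$ in this complex is a homotopy equivalence. Passing to the colimit over $V_0$ proves the first claim.

The same description of stalks shows that the kernel of $\partial/\partial s$ on $\lambda_*\lambda^*E$ is $E$. A horizontal map $\lambda^*E'\to\lambda^*E$ sends sections of $E'$ into this kernel, which proves the second claim.
\end{proof}

\begin{prop}[Poincar\'e Lemma]\label{poincare}
Both conclusions of Lemma \ref{interval} hold for the projection $u:T\times\D^l\to T$.
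\end{prop}

\begin{proof}
Put $T'=T\times\D^l$, and let $o:T\to T'$ be the zero section. The functions $sz_1,\ldots,sz_l$ lie in $\Onil(T'\times\I)$, so they define a morphism $h:T'\times\I\to T'$ over $T$. If $i_0,i_1:T'\to T'\times\I$ are the sections $s=0$ and $s=1$, then $hi_1=\mathrm{id}$ and $hi_0=ou$.

Take de Rham cohomology with coefficients in the pullbacks of $E$. By Lemma \ref{interval} for $T'$, both $i_0^*$ and $i_1^*$ are inverse to $\lambda^*$. Hence $u^*o^*=i_0^*h^*=i_1^*h^*=\mathrm{id}$, and also $o^*u^*=\mathrm{id}$. Similarly, if $\psi:u^*E'\to u^*E$ is horizontal, then $h^*\psi$ is a pullback along $\lambda$, so $\psi=i_1^*h^*\psi=i_0^*h^*\psi=u^*(o^*\psi)$.
\end{proof}

\section{Coefficients and independence of the frame}\label{secindep}

In this section we define the cohomology of any variety $X$ without choosing a frame, and then show that every smooth and proper frame computes it. We begin with the coefficients of \cite{LP}.

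\begin{defn}
An \emph{overconvergent isocrystal} $\sE$ on $X/\ekd$ consists of a coherent module $\sE_\fQ$ on $\tube{U}{\fQ}$ for each $X$-frame $(U,W,\fQ)$, and an isomorphism $u^*\sE_\fQ\cong\sE_{\fQ'}$ for each morphism $u:(U',W',\fQ')\to(U,W,\fQ)$ of $X$-frames, compatibly with composition. These form the category $\Isoc(X/\ekd)$. A \emph{crystal} is defined in the same way, using all objects and morphisms of $\Tub(X)$.
\end{defn}

Call a family of $X$-tubes \emph{covering} if every $X$-tube locally maps to one of its members. A \emph{descent datum} on such a family consists of a coherent module $E_A$ on each member $A$, and isomorphisms $\epsilon:p_2^*E_{A'}\to p_1^*E_A$ on the products $A\times_XA'$, satisfying the cocycle condition on triple products. A crystal gives a descent datum through the two projections, and this is an equivalence of categories. Indeed, the module on $T$ is recovered by gluing the $g^*E_A$ along the isomorphisms $(g,g')^*\epsilon$, where $g,g'$ run over all morphisms from open subsets of $T$ to members of the family.

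\begin{lem}\label{crystal}
Restriction is an equivalence from crystals to overconvergent isocrystals.
\end{lem}

\begin{proof}
Replacing $W$ by the schematic closure of $U$ is functorial and does not change $\tube{U}{\fQ}$, so in defining isocrystals we may use only the $X$-frames in which $U$ is schematically dense in $W$. These have binary products, whose tubes are the products in $\Tub(X)$. An isocrystal therefore gives a descent datum on the covering family of all the $\tube{U}{\fQ}$, and hence a crystal with the same modules on these tubes. For both the isocrystal and the crystal, the isomorphism attached to a morphism of frames $u$ is the pullback of $\epsilon$ along the graph $(\mathrm{id},u)$, so the crystal restricts to the given isocrystal. Conversely, a crystal and its restriction give the same descent datum. The two functors are thus quasi-inverse.
\end{proof}

So an isocrystal $\sE$ has a realisation $\sE_T$ on every $X$-tube, with a Taylor isomorphism $\epsilon:p_2^*\sE_T\to p_1^*\sE_T$ on $T\times_XT$. Reducing $\epsilon(p_2^*e)-p_1^*e$ modulo the square of the ideal of the diagonal defines a connection on $\sE_T$. On a smooth frame this is the connection used in \eqref{framecoh}. For any morphism $g:T'\to T$, the map $g\times g$ respects the Taylor isomorphisms, so $g^*\sE_T\cong\sE_{T'}$ is horizontal.

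These connections are integrable. If $\fQ=\widehat{\A}^n_R$, expand $\epsilon(p_2^*e)=\sum_\nu\theta_\nu(e)\tau^\nu$ formally along the diagonal, where $\tau_i=p_2^*z_i-p_1^*z_i$. As usual \cite[\S2]{BO}, the cocycle condition gives $\theta_\mu\theta_\nu=\binom{\mu+\nu}{\mu}\theta_{\mu+\nu}$, so the partial derivatives commute. The general case follows by pullback, since every $\fQ$ locally embeds in an affine space. We obtain a complex
$$\DR(\sE):T\mapsto\Gamma(T,\Omega_T^*\otimes\sE_T)$$
of sheaves of $\ekd$-vector spaces on $\Tub(X)$.

\begin{defn}
We put $H^i_\rig(X/\ekd,\sE)=H^i(\Tub(X),\DR(\sE))$, the hypercohomology for the global sections functor $\Gamma(C)=\lim_TC(T)$. For the constant isocrystal $T\mapsto\cO_T$ we write $H^i_\rig(X/\ekd)$.
\end{defn}

Choose a bounded below injective resolution $\cJ$ of $\DR(\sE)$. Restricting sheaves to the open subsets of an $X$-tube $T$ is exact and takes injective sheaves to flasque ones, so $\cJ(T)$ computes $H^*_\dR(T,\sE_T)$. Hence $\Gamma(\cJ)\to\cJ(T)$ gives maps
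$$\mathrm{res}_T:H^i_\rig(X/\ekd,\sE)\to H^i_\dR(T,\sE_T),$$
and $g^*\circ\mathrm{res}_T=\mathrm{res}_{T'}$ for every morphism $g:T'\to T$.

\begin{theo}\label{indep}
Let $(X,Y,\fP)$ be a smooth and proper frame, and $\cP=\tube{X}{\fP}$. Then $\mathrm{res}_\cP$ is an isomorphism from $H^i_\rig(X/\ekd,\sE)$ to the group \eqref{framecoh}.
\end{theo}

\begin{proof}
Define $\cJ'(T)=\cJ(T\times_X\cP)$. Equivalently $\cJ'=\mathcal{H}om(L,\cJ)$, where $L$ is the free sheaf of $\ekd$-vector spaces on $\cP$. So $\Gamma(\cJ')=\cJ(\cP)$, and the terms of $\cJ'$ are injective because $L$ is flat. The projections $T\times_X\cP\to T$ give a map $\cJ\to\cJ'$ which induces $\mathrm{res}_\cP$ on global sections.

By Theorem \ref{fib}, every $X$-tube is covered by open subsets $N$ with $N\times_X\cP\cong N\times\D^l$. For these, $\cJ(N)\to\cJ'(N)$ is a quasi-isomorphism by Proposition \ref{poincare}. Thus $\cJ\to\cJ'$ is a quasi-isomorphism between bounded below complexes of injective sheaves, and it remains one after applying $\Gamma$.
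\end{proof}

Now let $f:X'\to X$ be a morphism of varieties. Composition with $f$ makes every $X'$-frame an $X$-frame, and so gives a functor $\Phi_f:\Tub(X')\to\Tub(X)$ which does not change the underlying ringed spaces. The pullback of an isocrystal is $f^*\sE=\sE\circ\Phi_f$, and this is compatible with composition in $f$.

\begin{theo}\label{funct}
A morphism $f:X'\to X$ together with a morphism $f^*\sE\to\sE'$ induces $\ekd$-linear maps
$$f^*:H^i_\rig(X/\ekd,\sE)\to H^i_\rig(X'/\ekd,\sE'),$$
compatibly with identities and composition. If $u:(X',Y',\fP')\to(X,Y,\fP)$ is any morphism of smooth and proper frames extending $f$, then Theorem \ref{indep} identifies $f^*$ with the map induced by $u$ on the groups \eqref{framecoh}.
\end{theo}

\begin{proof}
We may take $\sE'=f^*\sE$. The functor $C\mapsto C\circ\Phi_f$ is exact on sheaves, so the natural map $\Gamma(C)\to\Gamma(C\circ\Phi_f)$ extends to hypercohomology, compatibly with composition and with restriction to tubes. Since $\DR(\sE)\circ\Phi_f=\DR(f^*\sE)$, this defines $f^*$. If $\cP'=\tube{X'}{\fP'}$, then $u$ induces a morphism $\Phi_f(\cP')\to\cP$ of $X$-tubes, and so
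$$\mathrm{res}_{\cP'}\circ f^*=\mathrm{res}_{\Phi_f(\cP')}=u^*\circ\mathrm{res}_\cP.$$
\end{proof}

In particular, our identification of the cohomology of two frames of $X$ is the one obtained in \cite{LP} by projecting from their product.

\begin{rem}
For $X_0\subset X$ open, $\Tub(X_0)$ is equivalent to the sieve of $X$-tubes on which $\xi$ takes values in $X_0$. If $X=\bigcup X_j$ is a finite affine open cover, these sieves cover $\Tub(X)$ by Lemma \ref{tubes}(2). Hence there is a spectral sequence
$$E_1^{a,b}=\prod_{j_0<\cdots<j_a}H^b_\rig(X_{j_0}\cap\cdots\cap X_{j_a}/\ekd,\sE)\Rightarrow H^{a+b}_\rig(X/\ekd,\sE).$$
Affine varieties have smooth and proper frames in projective space, so the $E_1$ terms are of the form \eqref{framecoh} even when $X$ itself has no such frame.
\end{rem}

\section{Overconvergent connections and Frobenius structures}

In this last section we describe isocrystals on a single frame, and then add Frobenius structures. Let $(X,Y,\fP)$ be a smooth and proper frame and $\cP=\tube{X}{\fP}$. A $\nabla$-module on $\cP$ is called \emph{overconvergent} if its connection comes from an isomorphism $\epsilon$ on $\cP\times_X\cP=\tube{X}{\fP\times\fP}$ which satisfies the cocycle condition.

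\begin{theo}\label{mic}
The functor $\sE\mapsto(\sE_\cP,\nabla)$ is an equivalence from $\Isoc(X/\ekd)$ to the category of overconvergent $\nabla$-modules on $\cP$ and horizontal maps.
\end{theo}

\begin{proof}
The zero sections in Theorem \ref{fib} show that $\cP$ alone is a covering family. So isocrystals are equivalent to descent data on $\cP$, and it remains to prove that a horizontal map $\phi:\sE_\cP\to\sF_\cP$ commutes with $\epsilon$. In other words, we must show that
$$\psi=p_1^*\phi-p_2^*\phi:\sE_{\cP\times_X\cP}\to\sF_{\cP\times_X\cP}$$
vanishes. It is horizontal, so by Theorem \ref{fib} and Proposition \ref{poincare} it has the form $p_1^*\psi_0$, locally on $\cP$. Restricting to the diagonal gives $\psi_0=0$.
\end{proof}

As in \cite{LP}, fix a power $q$ of $p$, an automorphism $\sigma_K$ of $K$ which preserves $\mathcal{V}$ and lifts the $q$-power Frobenius of $k$, and a continuous $\sigma_K$-linear endomorphism $\sigma$ of $R$ lifting the $q$-power Frobenius of $k\pow{t}$. The existence of $\sigma_K$ forces $k$ to be perfect, so $\sigma$ is finite modulo $\pi$, and hence finite. It preserves the tube $\{|t|_x=1\}\subset S$ and therefore acts on $\ekd$.

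Given an $X$-frame $(U,W,\fQ)$, compose $\fQ\to\Spf R$ with $\sigma$, and compose $U\to X$ with the absolute $q$-power Frobenius of $X$. Since $\sigma$ is finite, the result is again an $X$-frame. This defines a functor $\Phi_\sigma:\Tub(X)\to\Tub(X)$ which does not change the underlying ringed spaces, and we put $F^*\sE=\sE\circ\Phi_\sigma$.

This is the Frobenius pullback of \cite{LP}, namely base change by $\sigma$ followed by pullback along the relative Frobenius. Indeed, $\Phi_\sigma$ is composition with the relative Frobenius followed by restriction of scalars along $\sigma$. Restriction of scalars induces base change on isocrystals, because it turns the projection $\fQ\otimes_{R,\sigma}R\to\fQ$ into a morphism of $X$-frames.

\begin{defn}
The category $F\text{-}\Isoc(X/\ekd)$ consists of pairs $(\sE,\varphi)$, where $\sE\in\Isoc(X/\ekd)$ and $\varphi:F^*\sE\to\sE$ is an isomorphism.
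\end{defn}

\begin{theo}\label{frob}
The category $F\text{-}\Isoc(X/\ekd)$ is functorial in $X$. For each of its objects $(\sE,\varphi)$, the space $H^i_\rig(X/\ekd,\sE)$ has a $\sigma$-linear endomorphism, functorial in $(X,\sE,\varphi)$.
\end{theo}

\begin{proof}
Absolute Frobenius commutes with every $f:X'\to X$, so $\Phi_\sigma\Phi_f=\Phi_f\Phi_\sigma$ and $f^*F^*=F^*f^*$. This proves the first claim.

The natural map $\Phi_\sigma(T\times_XT)\to\Phi_\sigma T\times_X\Phi_\sigma T$ pulls the Taylor isomorphism of $\sE$ back to that of $F^*\sE$. Hence the natural maps $\Omega^*_{\Phi_\sigma T}\to\Omega^*_T$ give a $\sigma$-linear morphism of complexes $\DR(\sE)\circ\Phi_\sigma\to\DR(F^*\sE)$. As in the proof of Theorem \ref{funct} we obtain
$$H^i_\rig(X/\ekd,\sE)\longrightarrow H^i_\rig(X/\ekd,F^*\sE)\overset{\varphi}{\longrightarrow}H^i_\rig(X/\ekd,\sE).$$
The composite is $\sigma$-linear and natural in $(\sE,\varphi)$, and it commutes with $f^*$ because $\Phi_\sigma$ commutes with $\Phi_f$.
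\end{proof}

\end{document}
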